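\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\gmlu}{\mathrm{GMLU}}
\newcommand{\di}{\blacklozenge}
\newcommand{\bo}{\blacksquare}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\nn}{\overline{n}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\cost}{\mathrm{cost}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the monotone connection between
model class size and description length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper gives a short proof of a theorem of Jaakkola, Kuusisto and Vilander on graded universal modal logic with counting threshold $d$. The theorem says that, along a natural partial order, larger equivalence classes of models need longer defining formulas, provided that the domain size $n$ is large enough. The original proof uses a formula size game and estimates on associated Stirling numbers. We use neither. The lower bound on length is read directly from the innermost modalities of a defining formula, and class sizes are compared by one double count. The proof also shows that $n \geq 2td$ is large enough, where $t$ is the number of propositional types. This bound is in general optimal up to a factor of two.
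\end{abstract}

\section{Introduction}

This paper concerns the relationship between the number of models in a class and the length of its shortest definition. The models have the domain $\{1,\dots,n\}$ and a finite propositional vocabulary $\tau$, so each point realizes one of $t = 2^{|\tau|}$ types. The logic is $\gmlu_d$, graded universal modal logic with counting up to $d$. An equivalence class $M$ of this logic is specified by a tuple that records, up to the threshold $d$, how often each type is realized. The \emph{description complexity} $C(M)$ is the least size of a formula defining $M$.

Jaakkola, Kuusisto and Vilander \cite{monotone} introduced a partial order $\preceq_\tau$ on the classes. It compares the tuples coordinatewise and requires distinct comparable tuples to be more than a constant $c_\tau$ apart. Their main result \cite[Theorem 4.8]{monotone} states that, for sufficiently large $n$, both $|M|$ and $C(M)$ increase strictly along $\preceq_\tau$. Consequently, comparable classes satisfy
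\[
|M| < |M'| \ \Leftrightarrow\ C(M) < C(M').
\]
We prove this theorem from the definitions, with the same order and the same constant, for every $n \geq 2td$. By comparison, the condition on $n$ in the proof of \cite[Lemma 4.4]{monotone} is exponential in $d$ when $|\tau| \geq 2$.

As for earlier work, description complexity in $\gmlu$ was connected to entropy in \cite{stacs}, and the same authors treated first-order logic over unary structures in \cite{csl}. Both papers, like \cite{monotone}, obtain their lower bounds for unary structures from formula size games. That method goes back to Razborov \cite{razborov} and Adler and Immerman \cite{adler}, and the modal game behind \cite{monotone} is due to Hella and Vilander \cite{hella}. The only previous proof of the monotone connection known to us is the original one.

We next compare the techniques. The lower bound in \cite{monotone} attaches a graph to every game position and follows the cheapest cover of this graph through a case analysis of the possible moves. We borrow two ideas from that argument: moving points from one type to another, and charging the size of a formula to a set of types. Our contribution is that this set can be written down directly from the formula, after which one inequality handles all four kinds of modality. The upper bound formulas are those of \cite{monotone}, and we combine the two bounds as is done there. For class sizes, \cite{monotone} derives an exact expression in terms of $r$-associated Stirling numbers and estimates it in two separate cases. We instead count pairs of models that differ at a single point. This is the standard switching method of combinatorics in its most basic form, see for example \cite{switching}.

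Section \ref{sec:prelim} fixes the definitions, and Section \ref{sec:complexity} determines description complexity up to $c_\tau$. Section \ref{sec:monotone} compares class sizes and proves the theorem. Section \ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

Fix positive integers $n$ and $d$ and a finite nonempty set $\tau$ of proposition symbols. A \textbf{type} is a conjunction that contains exactly one of the literals $p, \neg p$ for each $p \in \tau$. We list the types as $(\pi_i)_{i \in I}$, where $I = \{1,\dots,t\}$ and $t = 2^{|\tau|} \geq 2$. A \textbf{model} assigns a type to each point of $\{1,\dots,n\}$.

The \textbf{formulas} $\varphi$ of $\gmlu$ are built from propositional formulas $\psi$ by the grammar
\[
\varphi ::= Q\psi \mid Q\varphi \mid \varphi \land \varphi \mid \varphi \lor \varphi,
\qquad
\psi ::= p \mid \neg p \mid \psi \land \psi \mid \psi \lor \psi,
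\]
where $p \in \tau$ and $Q$ is one of the following modalities, with $k \geq 0$.
\begin{center}
\begin{tabular}{llcc}
 & counts the points & is true iff the count is & cost \\
\hline
$\di^{\geq k}\theta$ & where $\theta$ holds & $\geq k$ & $k$ \\
$\bo^{< k}\theta$ & where $\theta$ fails & $< k$ & $k$ \\
$\di^{= k}\theta$ & where $\theta$ holds & $= k$ & $k+1$ \\
$\bo^{\neq k}\theta$ & where $\theta$ fails & $\neq k$ & $k+1$
\end{tabular}
\end{center}
The \textbf{size} of a formula is the number of occurrences of literals and binary connectives plus the total cost of the occurrences of modalities. The logic $\gmlu_d$ consists of the formulas in which every modality has cost at most $d$.\footnote{The cost is called counting depth in \cite{monotone}. The bound applies to nested modalities as well, as it does in the game and in the description of the equivalence classes in \cite{monotone}.} A formula \textbf{defines} the set of models in which it is true. The \textbf{description complexity} $C(M)$ of a set $M$ of models is the least size of a $\gmlu_d$-formula that defines $M$.

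A \textbf{test} of $\varphi$ is a subformula $\chi = Q\psi$ with $\psi$ propositional, and $\cost(\chi)$ is the cost of $Q$. Whether $\chi$ counts a point depends only on the type of the point. We let $S_\chi \subseteq I$ be the set of indices of the types that $\chi$ counts.

\begin{lemma}\label{lem:test}
Suppose that $\varphi$ is true in exactly one of the models $\MM$ and $\NN$. Then $\varphi$ has a test $\chi$ whose counts $a$ in $\MM$ and $b$ in $\NN$ satisfy $a \neq b$ and $\min(a,b) < \cost(\chi)$.
\end{lemma}
\begin{proof}
A $\gmlu$-formula has the same truth value at all points of a model. A modality applied to it therefore counts either $0$ or $n$ points, as determined by that truth value. By induction, the truth value of $\varphi$ is determined by those of its tests. Hence some test $\chi$ is true in exactly one of $\MM$ and $\NN$, and so $a \neq b$. By the table, all counts that are at least $\cost(\chi)$ give $\chi$ the same truth value, so $\min(a,b) < \cost(\chi)$.
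\end{proof}

The \textbf{tuple} of a model is $\nn = (n_i)_{i \in I}$, where $n_i$ is the minimum of $d$ and the number of points of type $\pi_i$. For $S \subseteq I$ we write $\nn(S) := \sum_{i \in S} n_i$. A tuple $\nn \in \{0,\dots,d\}^I$ belongs to some model precisely when $\nn(I) = n$, or $\nn(I) < n$ and some coordinate equals $d$. Such tuples are called \textbf{admissible}, and $M_{\nn}$ denotes the set of models with tuple $\nn$. This set is defined by the $\gmlu_d$-formula
\begin{equation}\label{eq:formula}
\bigwedge_{i :\, n_i < d} \di^{= n_i} \pi_i \ \land \bigwedge_{i :\, n_i = d} \di^{\geq d} \pi_i .
\end{equation}
In two models with the same tuple, the counts of a test are either equal or both at least $d$. By Lemma \ref{lem:test}, such models satisfy the same $\gmlu_d$-formulas. The sets $M_{\nn}$ are thus exactly the equivalence classes of $\gmlu_d$. The \textbf{Boltzmann entropy} of a class $M$ is $H_B(M) := \log_2 |M|$.

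\section{Description complexity}\label{sec:complexity}

In this section $\nn$ is an arbitrary admissible tuple. We put $c_\tau := t(2|\tau|+1) - 1$ and
\[
L(\nn) :=
\begin{cases}
\nn(I) & \text{if at least two coordinates of $\nn$ equal $d$,} \\
\nn(I) - \max_{i} n_i & \text{otherwise.}
\end{cases}
\]
We show that $L(\nn)$ is within $c_\tau$ of $C(M_{\nn})$, beginning with the upper bound.

\begin{lemma}\label{lem:upper}
$C(M_{\nn}) \leq L(\nn) + c_\tau$.
\end{lemma}
\begin{proof}
A type has size $2|\tau| - 1$, so the conjunct for $\pi_i$ in \eqref{eq:formula} has size at most $n_i + 2|\tau|$. Together with the $t-1$ conjunctions between them, this gives size at most $\nn(I) + c_\tau$. If at most one coordinate equals $d$, we may omit the conjunct of a largest coordinate. Indeed, the other conjuncts give the exact counts of the other types, and the last count is then determined by $n$. The resulting formula has size at most $\nn(I) - \max_i n_i + c_\tau$.
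\end{proof}

The lower bound is \cite[Theorem 3.6]{monotone}. The following argument replaces the formula size game.

\begin{lemma}\label{lem:lower}
$C(M_{\nn}) \geq L(\nn)$.
\end{lemma}
\begin{proof}
Let $\varphi \in \gmlu_d$ define $M_{\nn}$, and put
\[
U := \bigcup \{\, S_\chi \mid \chi \text{ is a test of $\varphi$ and } \nn(S_\chi) \leq \cost(\chi) \,\}.
\]
Summing over these tests gives $\nn(U) \leq \size(\varphi)$, so it suffices to prove $\nn(U) \geq L(\nn)$. This is clear if $U$ contains every $i$ with $n_i > 0$. Otherwise fix $i \notin U$ with $n_i > 0$.

Let $j \neq i$. Take $\MM \in M_{\nn}$, and obtain $\NN$ from $\MM$ by changing points of type $\pi_i$ to type $\pi_j$ until exactly $n_i - 1$ points of type $\pi_i$ remain. Then $\NN \notin M_{\nn}$, so Lemma \ref{lem:test} gives a test $\chi$ of $\varphi$ with counts $a \neq b$ and
\[
\nn(S_\chi) - 1 \ \leq\ \min(a,b) \ <\ \cost(\chi) \ \leq\ d.
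\]
The first inequality holds because both models have at least $n_i - 1$ points of type $\pi_i$ and at least $n_\ell$ points of every other type $\pi_\ell$. It follows that $\nn(S_\chi) \leq \cost(\chi)$. Hence $S_\chi \subseteq U$, and so $i \notin S_\chi$. Since $a \neq b$, we must have $j \in S_\chi$. Therefore $j \in U$ and $n_j \leq \min(a,b) < d$.

As $j \neq i$ was arbitrary, $U = I \setminus \{i\}$ and at most one coordinate of $\nn$ equals $d$. Thus $\nn(U) = \nn(I) - n_i \geq L(\nn)$.
\end{proof}

\section{A monotone connection}\label{sec:monotone}

For admissible tuples, write $\nn \prec \nn'$ if $\nn \neq \nn'$ and $n_i \leq n_i'$ for all $i \in I$. Write $\nn \prec_\tau \nn'$ if in addition $\nn'(I) - \nn(I) > c_\tau$. The order $\preceq_\tau$ of \cite{monotone} is the reflexive closure of $\prec_\tau$.

If $\nn \prec \nn'$, then $\nn(I) < \nn'(I) \leq n$, so some coordinate of $\nn$ equals $d$. Hence every tuple lying coordinatewise between $\nn$ and $\nn'$ has a coordinate equal to $d$ and is admissible.

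\subsection{Combinatorics of model classes}

We compare the sizes of two classes without computing either of them.

\begin{lemma}\label{lem:size}
If $n \geq 2td$ and $\nn \prec \nn'$, then $|M_{\nn}| < |M_{\nn'}|$.
\end{lemma}
\begin{proof}
Since the intermediate tuples are admissible, we may assume that $\nn'$ is obtained from $\nn$ by adding one to a single coordinate $n_i < d$. Let $e$ be the number of pairs $(\MM,\MM') \in M_{\nn} \times M_{\nn'}$ that differ at exactly one point.

In a model $\MM \in M_{\nn}$, at least $n - td \geq td$ points have a type that is realized more than $d$ times. Changing any one of them to type $\pi_i$ gives a model in $M_{\nn'}$, because the old type keeps at least $d$ points while $\pi_i$ goes from $n_i$ to $n_i + 1$ points. Thus $e \geq td\,|M_{\nn}|$.

In every counted pair, $\MM$ has exactly $n_i$ points of type $\pi_i$ and $\MM'$ has more. So $\MM'$ has exactly $n_i + 1 \leq d$ such points, and $\MM$ is recovered by changing one of them to one of the $t-1$ other types. Thus $e \leq (t-1)d\,|M_{\nn'}| < td\,|M_{\nn'}|$, and the claim follows.
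\end{proof}

\subsection{Connecting size and description complexity}

We can now prove \cite[Theorem 4.8]{monotone}, with an explicit bound on $n$.

\begin{theorem}\label{thm:main}
Let $n \geq 2td$. If $\nn \prec_\tau \nn'$, then $|M_{\nn}| < |M_{\nn'}|$ and $C(M_{\nn}) < C(M_{\nn'})$. In particular, any two $\preceq_\tau$-comparable tuples $\nn$ and $\nn'$ satisfy
\[
|M_{\nn}| < |M_{\nn'}| \ \Leftrightarrow\ C(M_{\nn}) < C(M_{\nn'}).
\]
\end{theorem}
\begin{proof}
Let $\nn \prec_\tau \nn'$. Lemma \ref{lem:size} gives $|M_{\nn}| < |M_{\nn'}|$. Both tuples have maximum $d$, and $d$ occurs in $\nn'$ at least as often as in $\nn$. So if the maximum is subtracted in $L(\nn')$, it is also subtracted in $L(\nn)$. Hence $L(\nn') - L(\nn) \geq \nn'(I) - \nn(I) > c_\tau$, and Lemmas \ref{lem:upper} and \ref{lem:lower} give
\[
C(M_{\nn}) \leq L(\nn) + c_\tau < L(\nn') \leq C(M_{\nn'}).
\]
Finally, both sides of the equivalence are true if $\nn \prec_\tau \nn'$, and both are false if $\nn' \preceq_\tau \nn$.
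\end{proof}

Taking logarithms gives the entropy version, \cite[Corollary 4.9]{monotone}.

\begin{corollary}
For $n \geq 2td$, any two $\preceq_\tau$-comparable tuples $\nn$ and $\nn'$ satisfy
\[
H_B(M_{\nn}) < H_B(M_{\nn'}) \ \Leftrightarrow\ C(M_{\nn}) < C(M_{\nn'}).
\]
\end{corollary}

\begin{remark}\label{rem:sharp}
The bound $2td$ cannot be lowered to $td$. Let $|\tau| \geq 2$, $g := c_\tau + 1$, $d \geq g$ and $n = td$. The tuples $\nn = (d-g,d,\dots,d)$ and $\nn' = (d,\dots,d)$ satisfy $\nn \prec_\tau \nn'$, and $|M_{\nn'}| = n!/(d!)^t$. Counting only those models of $M_{\nn}$ in which some type has $d+g$ points, we get
\[
\frac{|M_{\nn}|}{|M_{\nn'}|} \geq (t-1)\,\frac{(d!)^2}{(d-g)!\,(d+g)!}.
\]
The right-hand side tends to $t - 1 > 1$ as $d \to \infty$. So for large $d$ we have $|M_{\nn}| > |M_{\nn'}|$. However, $C(M_{\nn}) < C(M_{\nn'})$ still holds, since its proof did not use the assumption $n \geq 2td$.
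\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have derived both halves of the monotone connection of \cite{monotone} from one operation, that of changing the types of points. A defining formula must detect every change that leaves its class, and this forces its tests to be costly. Between two neighbouring classes there are more changes per model leading up than leading down, and this forces the upper class to be larger. The results of \cite{monotone} on phase transitions are independent of this connection, and we have not considered them. It remains to find the exact domain size from which Theorem \ref{thm:main} holds. By Remark \ref{rem:sharp}, for $|\tau| \geq 2$ and large $d$ it lies between $td$ and $2td$.

\end{document}
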